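\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FL}{\mathcal{L}}
\newcommand{\FD}{\mathcal{D}}
\newcommand{\FP}{\mathcal{P}}
\newcommand{\FIN}{\mathcal{FIN}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\secat}{{\sf secat}}
\newcommand{\cld}{{\sf cd}}
\newcommand{\vcd}{{\sf vcd}}
\newcommand{\gld}{{\sf gd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Topological complexity as a relative cohomological dimension}
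\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the topological complexity of a group $G$ of type FP in terms of classical relative group cohomology, answering a question of Farber for these groups. It is the least Adamson dimension, and also the least Bredon dimension, of a pair $(K,L)$ in which $K$ is an extension of $G\times G$ with acyclic kernel and $L$ maps into the diagonal. In particular, the Adamson dimension of $G\times G$ relative to the diagonal is an upper bound for topological complexity. We give an example in which the Bredon formula fails if acyclic extensions are not allowed, and we bound the topological complexity of a group by that of subgroups of coprime indices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a countable discrete group, and let $\Delta\le G\times G$ be the diagonal subgroup. The \emph{topological complexity} $\TC(G)$ is the sectional category of the free path fibration of a $K(G,1)$ \cite{Far03}, normalised to be zero for the trivial group. By theorems of Eilenberg--Ganea, Stallings and Swan, the Lusternik--Schnirelmann category of a $K(G,1)$ is the cohomological dimension $\cld(G)$. Farber \cite{Far06} asked for an algebraic description of $\TC(G)$ in the same spirit. Since $\TC(G)$ is the sectional category of the covering space associated with $\Delta$, it is natural to look for a relative cohomological dimension.

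A group $K$ with a subgroup $L$ has three such dimensions: the Takasu dimension $\cld(K,L)$, the Adamson dimension $\cld([K:L])$, and the Bredon dimension $\cld_\FL(K)$ with respect to the family $\FL$ of subconjugates of $L$. One always has $\cld([K:L])\le\cld_\FL(K)$. Farber, Grant, Lupton and Oprea \cite{FGLO} proved that $\TC(G)\le\max\{3,\cld_\FD(G\times G)\}$, where $\FD$ is the family generated by $\Delta$. Adamson cohomology was applied to sectional category in \cite{BCE}, and versions for families of subgroups appear in \cite{EM,JK}. However, Grant, Li, Meir and Patchkoria \cite{GLMP} showed that none of the three dimensions of $(G\times G,\Delta)$ equals $\TC(G)$ in general. The Takasu dimension is too large for free abelian groups. For the Klein bottle group the other two are infinite, while $\TC(G)=4$ by \cite{CV}.

We show that the Adamson and Bredon dimensions do compute $\TC(G)$, once the pair is allowed to vary without changing the cohomology of $G\times G$. An \emph{acyclic extension} of a group $\G$ is an epimorphism $p\colon K\to\G$ whose kernel has the integral homology of a point. An \emph{acyclic extension of a pair} $(\G,\Lambda)$ consists of such a $p$ together with a subgroup $L\le K$ satisfying $p(L)\subseteq\Lambda$.

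\begin{thm}\label{thm:main}
Let $G$ be a group of type FP. Then
\[
\TC(G)=\min\,\cld([K:L])=\min\,\cld_\FL(K),
\]
where both minima run over the acyclic extensions $(K,L)$ of $(G\times G,\Delta)$. In particular,
\[
\TC(G)\le\cld([G\times G:\Delta]).
\]
\end{thm}

For an arbitrary countable group of finite cohomological dimension, the three numbers agree after taking the maximum of each with $\cld(G)+1$ (Theorem~\ref{thm:general}). The Takasu dimension behaves differently: its minimum is always $\cld(G\times G)$ (Proposition~\ref{prop:Takasu}).

The last inequality in Theorem~\ref{thm:main} strengthens the bound of \cite{FGLO}. That bound comes from a classifying space of the right dimension, and no such space need exist here: by \cite[Theorem 1.1]{GLMP}, a pair can have Adamson dimension one and infinite Bredon dimension. Theorem~\ref{thm:main} says that this difference disappears on passing to acyclic extensions.

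We deduce Theorem~\ref{thm:main} from a result about the sectional category $\secat(\G,\Lambda)$ of the map $B\Lambda\to B\G$ induced by an arbitrary subgroup inclusion.

\begin{thm}\label{thm:secat}
Let $\Lambda\le\G$, and let $k\ge3$ be an integer with $\cld(\G)\le2k-1$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\secat(\G,\Lambda)\le k$.
\item Some acyclic extension $(K,L)$ of $(\G,\Lambda)$ has $\cld([K:L])\le k$.
\item Some acyclic extension $(K,L)$ of $(\G,\Lambda)$ has $\cld_\FL(K)\le k$.
\item Some acyclic extension of $\G$ acts on a CAT(0) cube complex of dimension at most $k$, in such a way that every point stabiliser maps into a conjugate of $\Lambda$.
\end{enumerate}
\end{thm}

In Section~\ref{sec:Adamson} we prove that (b) implies (a). A bound on the Adamson dimension splits the top homology off the cellular chains of an iterated join of $K/L$. We realise this splitting by a stable self-map which is zero on homotopy groups and fixes the obstruction to a section, so that the obstruction must vanish. Two of the ideas involved are known. Stable Euler classes are complete obstructions in the metastable range \cite{CJ,KW}, and transfers were used to realise algebraic resolutions by spectra in \cite{BDP}. The use of a self-map of degree zero goes back to Conner and Floyd \cite{CF}. In Section~\ref{sec:Bredon} we prove the remaining implications, using the Kan--Thurston theorem \cite{KT} and its metric version due to Leary \cite{Leary}. Section~\ref{sec:TC} treats the one value of $k$ that is relevant to topological complexity and lies outside the range of Theorem~\ref{thm:secat}.

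Section~\ref{sec:ex} contains applications. The first shows that the Adamson bound can succeed where every Bredon bound for $G\times G$ itself fails.

\begin{prop}\label{prop:example}
Let $G=\la a,b,s\mid a^2=b^2,\ sa^3s^{-1}=b^3\ra$. Then
\[
\TC(G)=\cld([G\times G:\la(a,a)\ra])=3,
\]
whereas $\cld_\F(G\times G)\ge4$ for every family $\F\subseteq\FD$.
\end{prop}

The second is a local-to-global principle.

\begin{thm}\label{thm:coprime}
Let $G$ be a group of type FP, and let $G_1,\dots,G_m$ be finite index subgroups whose indices have greatest common divisor $1$. Then $\TC(G)\le\max_i\TC(G_i)$.
\end{thm}

The minima in Theorem~\ref{thm:main} run over infinitely many pairs, so the theorem is a characterisation and does not give an algorithm. Proposition~\ref{prop:example} shows that one cannot always take $K=G\times G$ in the Bredon formula. We do not know whether one can in the Adamson formula.

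\section{Relative group cohomology and sectional category}\label{sec:defns}

Modules are over integral group rings, and unadorned tensor products are over $\Z$ and carry the diagonal action. Our notation for relative dimensions follows \cite[\S2]{GLMP}.

\subsection{Relative dimensions}

A \emph{family} of subgroups of $K$ is a non-empty collection $\F$ closed under conjugation and passage to subgroups. An exact sequence of $K$-modules is \emph{$\F$-split} if it is split exact over every $H\in\F$. The projective objects relative to these sequences are the summands of direct sums of modules induced from members of $\F$. They include the permutation modules with stabilisers in $\F$. The \emph{Adamson dimension} $\F\cld(K)$ is the relative projective dimension of the trivial module $\Z$ \cite{Adamson,Hoch}. For the family $\FL$ generated by one subgroup $L$, it is written $\cld([K:L])$.

A \emph{model for $E_\F K$} is a $K$-CW complex with stabilisers in $\F$ in which each member of $\F$ has contractible fixed set. The least dimension of a model is $\gld_\F(K)$. The \emph{Bredon dimension} $\cld_\F(K)$ is the projective dimension of the constant module over the $\F$-restricted orbit category. By \cite[Proposition 2.12]{GLMP} and \cite{LM},
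\begin{equation}\label{eq:dims}
\F\cld(K)\le\cld_\F(K)\le\gld_\F(K)\le\max\{3,\cld_\F(K)\}.
\end{equation}

\subsection{Acyclic extensions}

A map of connected spaces is \emph{acyclic} if its homotopy fibre has the integral homology of a point. Composites and homotopy pullbacks of acyclic maps are acyclic. A homomorphism $p\colon K\to\G$ is an acyclic extension exactly when $BK\to B\G$ is acyclic. In that case the Lyndon--Hochschild--Serre spectral sequence shows that
\begin{equation}\label{eq:acyclic}
p^*\colon H^*(\G;M)\longrightarrow H^*(K;M)
\end{equation}
is an isomorphism for every $\G$-module $M$.

\subsection{Joins and sectional category}

Let $\Omega$ be a non-empty $\G$-set, and let $J_k(\Omega)$ be the join of $k+1$ copies of $\Omega$. This is a $k$-dimensional simplicial complex with vertex set $\{0,\dots,k\}\times\Omega$. The action of $\G$ preserves the first coordinate, so the stabiliser of any point of $J_k(\Omega)$ fixes a point of $\Omega$.

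Let $\secat(\G;\Omega)$ be the least $k$ for which there is a $\G$-map $E\G\to J_k(\Omega)$. By Schwarz \cite{Schwarz}, this is the sectional category of the covering $E\G\times_\G\Omega\to B\G$. Thus $\secat(\G,\Lambda)=\secat(\G;\G/\Lambda)$, and $\TC(G)=\secat(G\times G,\Delta)$; see \cite{FGLO,BCE,JK}.

Write $I_\Omega$ for the kernel of the augmentation $\Z\Omega\to\Z$, and $v_\Omega\in H^1(\G;I_\Omega)$ for the class of the resulting extension. For $\Omega=\G$ this is the \emph{Berstein class} $\beta$. It is \emph{universal}: every class in $H^j(\G;M)$ is the image of $\beta^j$ under a module homomorphism $I_\G^{\otimes j}\to M$ \cite{Schwarz,DR}. For the diagonal pair, $v_\Omega$ is the canonical class of Costa and Farber \cite{CoF}.

\begin{lem}\label{lem:join}
Let $J=J_k(\Omega)$, let $H\le\G$ fix a point $\omega\in\Omega$, and put $\Omega'=\Omega\setminus\{\omega\}$.
\begin{enumerate}[(a)]
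\item There is a contractible $H$-invariant subcomplex $C\subseteq J$ such that $J/C$ is $H$-homeomorphic to $S^k\wedge((\Omega')^{k+1})_+$. In particular, $J$ is $(k-1)$-connected.
\item The simplicial chains of $J$ form an exact sequence of $\G$-modules
\begin{equation}\label{eq:chains}
0\to I_\Omega^{\otimes(k+1)}\to C_k(J)\to\cdots\to C_0(J)\to\Z\to0,
\end{equation}
which is split over $H$ and represents $\pm v_\Omega^{k+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the union of the closed stars of the vertices $(i,\omega)$. Each intersection of these stars is the star of a simplex, so $C$ is contractible. A simplex lies outside $C$ exactly when it has dimension $k$ and has no vertex of the form $(i,\omega)$. This proves (a).

The augmented chain complex of $J$ is, up to a shift, the $(k+1)$-fold tensor power of the complex $\Z\Omega\to\Z$. Over $H$, the latter is the direct sum of $I_\Omega$ and the contractible complex $\Z\omega\to\Z$. This gives exactness and the splitting. Tensor products of extensions which split over $\Z$ represent cup products up to sign.
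\end{proof}

For a family $\FL$ of subgroups of $K$, put $\Omega_\FL=\coprod_{L\in\FL}K/L$.

\begin{lem}\label{lem:split}
If $\FL\cld(K)\le k$, then $I_{\Omega_\FL}^{\otimes(k+1)}$ is a direct summand of the $K$-module $C_k(J_k(\Omega_\FL))$.
\end{lem}

\begin{proof}
For $\Omega=\Omega_\FL$, the sequence \eqref{eq:chains} is $\FL$-split, and the modules $C_j(J)$ are relatively projective. Let $B$ be the quotient of $C_k(J)$ by $I_\Omega^{\otimes(k+1)}$. Dimension shifting gives $\Ext^1_{(K,\FL)}(B,-)\cong\Ext^{k+1}_{(K,\FL)}(\Z,-)=0$. Hence the $\FL$-split epimorphism $C_k(J)\to B$ splits over $K$.
\end{proof}

Let $p\colon K\to\G$ be a homomorphism. We say that a family $\FL$ of subgroups of $K$ \emph{lies over $\Omega$} if $p(L)$ fixes a point of $\Omega$ for every $L\in\FL$. Equivalently, there is a $K$-map $\Omega_\FL\to\Omega$.

\begin{lem}\label{lem:primary}
Suppose that either $\secat(\G;\Omega)\le k$, or $\FL\cld(K)\le k$ for some acyclic extension $p\colon K\to\G$ and some family $\FL$ lying over $\Omega$. Then $v_\Omega^{k+1}=0$. Consequently, $\cld(H)\le k$ for every subgroup $H\le\G$ acting freely and transitively on $\Omega$.
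\end{lem}

\begin{proof}
In the first case, a $\G$-map $E\G\to J_k(\Omega)$ gives a chain map from a free resolution of $\Z$ to \eqref{eq:chains} which is zero in degree $k+1$. In the second case, $v_{\Omega_\FL}^{k+1}=0$ by Lemma~\ref{lem:split}. Naturality gives $p^*v_\Omega^{k+1}=0$, and \eqref{eq:acyclic} applies. Finally, $v_\Omega$ restricts to the Berstein class of $H$, which is universal.
\end{proof}

\subsection{The stable Euler class}

By a \emph{$\G$-spectrum} we mean a spectrum with $\G$-action in the Borel sense, or equivalently a parametrised spectrum over $B\G$. Thus a map is an equivalence if its underlying map is one. We write $[-,-]^\G$ for homotopy classes of maps, $\Sph$ for the sphere spectrum with trivial action, and $\Sph[T]=\Sigma^\infty_+T$ for a $\G$-set $T$. We shall use three standard facts.
\begin{enumerate}[(S1)]
\item There is a natural isomorphism $[\Sph[\G/H],E]^\G\cong[\Sph,E]^H$.
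\item If $T$ is finite, then $\Sph[T]$ is also the product of its summands. The diagonal is then a $\G$-map $\Sph\to\Sph[T]$, the \emph{transfer}, which sends $1$ to $\sum_{t\in T}t$ on $\pi_0$.
\item If $E$ has finitely many non-zero homotopy groups, its Postnikov tower gives $[\Sph,\Sigma E]^\G$ a finite natural filtration whose quotients are subquotients of the groups $H^{j+1}(\G;\pi_jE)$.
\end{enumerate}

Define the $\G$-spectrum $F=F_k(\Omega)$ and the \emph{stable Euler class} $e=e_k(\Omega)$ by the cofibre sequence
\begin{equation}\label{eq:cofibre}
F\xrightarrow{\ \iota\ }\Sigma^\infty_+J_k(\Omega)\longrightarrow\Sph\xrightarrow{\ e\ }\Sigma F,
\end{equation}
in which the middle map collapses the join to a point. Both are natural in $\Omega$ and compatible with restriction along homomorphisms. In the situation of Lemma~\ref{lem:join}(a), collapsing $C$ gives an equivalence of $H$-spectra
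\begin{equation}\label{eq:perm}
F\simeq\Sigma^k\Sph[(\Omega')^{k+1}].
\end{equation}
In particular, the underlying spectrum of $F$ is a wedge of $k$-spheres, and $\pi_kF=I_\Omega^{\otimes(k+1)}$.

The next lemma is a case of the obstruction theory in \cite{CJ,KW}. We include the short proof.

\begin{lem}\label{lem:Freudenthal}
If $\secat(\G;\Omega)\le k$, then $e_k(\Omega)=0$. The converse holds if $k\ge2$ and $\cld(\G)\le2k-1$.
\end{lem}

\begin{proof}
Put $J=J_k(\Omega)$. The class $e$ vanishes exactly when $\Sigma^\infty_+J\to\Sph$ has a section. A $\G$-map $E\G\to J$ provides one, because $\Sigma^\infty_+E\G\simeq\Sph$.

Conversely, let $Q_1J$ be the homotopy fibre, over the unit, of the map of infinite loop spaces induced by $\Sigma^\infty_+J\to\Sph$. A section of $\Sigma^\infty_+J\to\Sph$ gives a section of the fibration $(Q_1J)_{h\G}\to B\G$. Stabilisation defines a natural $\G$-map $J\to Q_1J$. After a choice of base point, this becomes the usual map from $J$ to the infinite loop space of $\Sigma^\infty J$. Since $J$ is $(k-1)$-connected, it is $(2k-1)$-connected by the Freudenthal suspension theorem. By \eqref{eq:dims} for the trivial family, we may take $B\G$ of dimension at most $\max\{3,\cld(\G)\}\le2k-1$. The section therefore lifts to $J_{h\G}$, which gives a $\G$-map $E\G\to J$.
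\end{proof}

\section{Comparison of sectional category and Adamson dimension}\label{sec:Adamson}

In this section we prove the following form of the implication from (b) to (a) in Theorem~\ref{thm:secat}.

\begin{thm}\label{thm:upper}
Let $p\colon K\to\G$ be an acyclic extension, and let $\FL$ be a family of subgroups of $K$ lying over the $\G$-set $\Omega$. Suppose that $k\ge2$, that $\FL\cld(K)\le k$, and that $\cld(\G)\le2k-1$. Then $\secat(\G;\Omega)\le k$.
\end{thm}

The main step is to turn the algebraic splitting of Lemma~\ref{lem:split} into a map of spectra.

\begin{prop}\label{prop:ghost}
Suppose that $\FL\cld(K)\le k$, and put $F=F_k(\Omega_\FL)$ and $e=e_k(\Omega_\FL)$. There is a map of $K$-spectra $\varphi\colon F\to F$ which is zero on all homotopy groups and satisfies $\Sigma\varphi\circ e=e$.
\end{prop}

\begin{proof}
Let $T$ be the $K$-set of $k$-simplices of $J=J_k(\Omega_\FL)$. Collapsing the $(k-1)$-skeleton defines a map $q\colon\Sigma^\infty_+J\to\Sigma^k\Sph[T]$. On $\pi_k$, the composite $q\iota$ is the inclusion of $\pi_kF$ into $\Z T=C_k(J)$. By Lemma~\ref{lem:split}, this inclusion has a $K$-equivariant retraction $r\colon\Z T\to\pi_kF$.

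We claim that $r$ is induced by a map of $K$-spectra $\psi\colon\Sigma^k\Sph[T]\to F$. By (S1) it is enough to treat one orbit at a time. So let $\tau\in T$ have stabiliser $H$. We need an $H$-map $\Sigma^k\Sph\to F$ representing the $H$-invariant element $r(\tau)\in\pi_kF$. The group $H$ fixes a point of $\Omega_\FL$, so \eqref{eq:perm} identifies $F$ with $\Sigma^k\Sph[U]$ for some $H$-set $U$. An invariant element of $\Z U$ has finite support, and hence is an integral combination of sums over finite $H$-orbits. Each such sum is represented by a transfer, by (S2). This proves the claim.

Now set $\varphi=\id_F-\psi q\iota$. This map is zero on $\pi_k$, because $r$ is a retraction. As the underlying spectrum of $F$ is a wedge of $k$-spheres, the underlying map of $\varphi$ is null, and $\varphi$ is zero on all homotopy groups. Finally, $e$ and $\Sigma\iota$ are consecutive maps in the cofibre sequence \eqref{eq:cofibre}. So $\Sigma\iota\circ e=0$, and $\Sigma\varphi\circ e=e$.
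\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $m=2k-1$. For a spectrum $E$, write $E^{\le m}$ for its $m$-th Postnikov section, and use the same superscript for the images of Euler classes.

The map $\varphi$ of Proposition~\ref{prop:ghost} acts on $[\Sph,\Sigma F_k(\Omega_\FL)^{\le m}]^K$. It acts by zero on each quotient of the finite filtration in (S3), so it acts nilpotently. It also fixes $e_k(\Omega_\FL)^{\le m}$. Hence $e_k(\Omega_\FL)^{\le m}=0$.

Choose a $K$-map $\Omega_\FL\to\Omega$. By naturality, $e_k(\Omega)^{\le m}$ lies in the kernel of
\[
p^*\colon[\Sph,\Sigma F_k(\Omega)^{\le m}]^\G\longrightarrow[\Sph,\Sigma F_k(\Omega)^{\le m}]^K.
\]
By \eqref{eq:acyclic} and induction over the Postnikov tower, this map is an isomorphism. So $e_k(\Omega)^{\le m}=0$, and $e_k(\Omega)$ lifts to the $(m+1)$-connected cover of $\Sigma F_k(\Omega)$. Since $B\G$ has a model of dimension at most $m$, every $\G$-map from $\Sph$ to this cover is null. Thus $e_k(\Omega)=0$, and Lemma~\ref{lem:Freudenthal} completes the proof.
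\end{proof}

\begin{rem}
The restrictions on $k$ and $\cld(\G)$ cannot both be removed. The pair $(\G,\Lambda)$ of \cite[Example 4.10]{GLMP} has Adamson dimension one, and $\G$ has a finite subgroup $H$ which is not subconjugate to $\Lambda$. If there were a $\G$-map from $E\G$ to the graph $J_1(\G/\Lambda)$, then the action of $H$ would lift to the universal cover of this graph. That cover is a tree, so $H$ would fix a point of $\G/\Lambda$. Hence $\secat(\G,\Lambda)\ge2$.
\end{rem}

\section{Comparison of sectional category and Bredon dimension}\label{sec:Bredon}

We now construct acyclic extensions of small Bredon dimension. No assumption on $\cld(\G)$ is needed in this section. We use two forms of the Kan--Thurston theorem.

\begin{thm}[\cite{KT}]\label{thm:KT}
For every connected space $Y$ of the homotopy type of a CW complex, there are a group $K$ and an acyclic map $BK\to Y$.
\end{thm}

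\begin{thm}[{\cite[Theorem A]{Leary}}]\label{thm:Leary}
To every simplicial complex $J$ one can associate a locally CAT(0) cube complex $T_J$ and a homology isomorphism $T_J\to J$, naturally with respect to simplicial automorphisms. If $\dim J\ne2$, then $\dim T_J=\dim J$.
\end{thm}

\begin{prop}\label{prop:cube}
Suppose that $k\ge3$ and $\secat(\G,\Lambda)\le k$. Then some acyclic extension $p_1\colon K_1\to\G$ acts on a $k$-dimensional CAT(0) cube complex, and $p_1$ maps every point stabiliser into a conjugate of $\Lambda$.
\end{prop}

\begin{proof}
Let $J=J_k(\G/\Lambda)$ and $T=T_J$. By naturality, $\G$ acts on $T$ and the map $T\to J$ is equivariant. This map is a homology isomorphism with simply connected target, so it is acyclic. The map of Borel constructions $T_{h\G}\to J_{h\G}$ has the same homotopy fibre, and is therefore acyclic too.

The universal cover $X$ of $T$ is a $k$-dimensional CAT(0) cube complex. Hence $T_{h\G}$ is aspherical, and its fundamental group $K_0$ acts on $X$, covering the action of $\G$ on $T$. If a subgroup of $K_0$ fixes a point of $X$, then its image in $\G$ fixes a point of $J$, and so is subconjugate to $\Lambda$.

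By hypothesis there is a section $\sigma\colon B\G\to J_{h\G}$. Let $Y$ be the homotopy pullback of $T_{h\G}\to J_{h\G}$ along $\sigma$. The projection $Y\to B\G$ is acyclic. Since $\sigma$ is a section, this projection is homotopic to the composite
\[
Y\longrightarrow T_{h\G}\simeq BK_0\longrightarrow B\G.
\]
By Theorem~\ref{thm:KT}, choose an acyclic map $BK_1\to Y$. It induces homomorphisms $K_1\to K_0\to\G$ whose composite $p_1$ is an acyclic extension. Let $K_1$ act on $X$ through $K_0$.
\end{proof}

Such an action bounds the Bredon dimension with respect to a family with many maximal members. A further acyclic extension lets us generate the family by a single subgroup.

\begin{prop}\label{prop:single}
Let $p_1\colon K_1\to\G$ be an acyclic extension. Suppose that $K_1$ acts on a CAT(0) cube complex $X$ of dimension at most $k$, where $k\ge2$, and that $p_1$ maps every point stabiliser into a conjugate of $\Lambda$. Then $(\G,\Lambda)$ has an acyclic extension $(K,L)$ with $\gld_\FL(K)\le k$.
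\end{prop}

\begin{proof}
After barycentric subdivision, $X$ is a $K_1$-CW complex. Fixed sets are convex, so each is empty or contractible. Choose representatives $x_i$ for the orbits of vertices, and let $S_i$ be the stabiliser of $x_i$. As $p_1$ is surjective, we may arrange that $p_1(S_i)\subseteq\Lambda$.

Higman's four-generator group is non-trivial and acyclic, and has a $2$-dimensional classifying space \cite{DV}. Let $A$ be a free product of copies of it, one for each $i$, and choose a non-trivial element $t_i$ in the $i$-th copy. The $t_i$ freely generate a subgroup $\Phi\le A$. Put
\[
K_2=K_1*\Phi,\qquad K=K_1*A=K_2*_\Phi A,
\]
and let $L\le K_2$ be generated by the subgroups $t_iS_it_i^{-1}$. Extend $p_1$ to $p\colon K\to\G$ by sending $A$ to the identity. The kernel of $K\to K_1$ is a free product of conjugates of $A$, so $p$ is an acyclic extension. Also $p(L)\subseteq\Lambda$.

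We first build a model for $K_2$. Consider the graph of groups with two vertex groups, $K_1$ and the free product of the $S_i$, which has one edge with trivial group and one edge with group $S_i$ for each $i$. Take the trivial edge as the maximal tree and the $t_i$ as stable letters. The fundamental group is then $K_2$, and the second vertex group is $L$. In the Bass--Serre tree, replace each vertex of type $K_1$ by a copy of $X$. Attach the edges of type $S_i$ to the corresponding translates of $x_i$, and the remaining edges equivariantly to any orbit of vertices. This gives a $K_2$-CW complex $X_2$ of dimension at most $k$, all of whose stabilisers are subconjugate to $L$.

Let $H\le K_2$ be subconjugate to $L$. Its fixed set in the Bass--Serre tree is a subtree containing a vertex of type $L$. Every vertex of type $K_1$ in this subtree meets a fixed edge. So $H$ has non-empty, hence contractible, fixed set in the corresponding copy of $X$. Thus $X_2^H$ is a tree of contractible spaces, and is contractible.

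Now take $E\Phi$ to be a tree and $EA$ to be $2$-dimensional. Choose cellular $\Phi$-maps from $E\Phi$ to $X_2$ and to $EA$, and let $X_3$ be the double mapping cylinder of
\[
K\times_{K_2}X_2\longleftarrow K\times_\Phi E\Phi\longrightarrow K\times_AEA.
\]
This is a tree of contractible spaces over the Bass--Serre tree of $K_2*_\Phi A$, so it is contractible. It has dimension at most $k$, and its stabilisers lie in $\FL$. Let $H\in\FL$ be non-trivial. The retraction $K\to A$ kills $H$ and is injective on every conjugate of $\Phi$. So $H$ fixes no edge of the tree, and $X_3^H$ is the fixed set of $H$ in a single copy of $X_2$. This is contractible, and therefore $X_3$ is a model for $E_\FL K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:secat}]
Proposition~\ref{prop:cube} shows that (a) implies (d). By Proposition~\ref{prop:single} and \eqref{eq:dims}, (d) implies (c) and (c) implies (b). Theorem~\ref{thm:upper} shows that (b) implies (a).
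\end{proof}

\section{Topological complexity}\label{sec:TC}

Throughout this section, $G$ is a countable group with $\cld(G)=n<\infty$, and $\Pi=G\times G$. We identify $\Pi/\Delta$ with $G$, on which $\Pi$ acts by $(a,b)x=axb^{-1}$. We write $I$ for the augmentation ideal and $v\in H^1(\Pi;I)$ for the canonical class. Let $\mu_A(G)$ and $\mu_B(G)$ be the least Adamson and Bredon dimensions of an acyclic extension of $(\Pi,\Delta)$. The subgroup $G\times1$ acts freely and transitively on $G$, so Lemma~\ref{lem:primary} and \eqref{eq:dims} give
\begin{equation}\label{eq:lower}
n\le\TC(G),\qquad n\le\mu_A(G)\le\mu_B(G).
\end{equation}

\begin{thm}\label{thm:general}
We have
\[
\max\{\TC(G),n+1\}=\max\{\mu_A(G),n+1\}=\max\{\mu_B(G),n+1\}.
\]
\end{thm}

\begin{proof}
We may assume that $n\ge1$. If $k\ge n+1$, then $k\ge2$ and $\cld(\Pi)\le2n\le2k-1$. So Theorem~\ref{thm:upper} gives $\TC(G)\le\max\{\mu_A(G),n+1\}$.

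It remains to show that $\mu_B(G)\le k$ for $k=\max\{\TC(G),n+1\}$. If $k\ge3$, this follows from Propositions~\ref{prop:cube} and \ref{prop:single}. If $k=2$, then $n=1$, and the pair $(\Pi,1)$ has Bredon dimension $\cld(\Pi)\le2$.
\end{proof}

The value $k=n$ lies outside the range of the Freudenthal theorem. For groups of type FP we can settle it algebraically.

\begin{lem}\label{lem:abelian}
If $G$ is of type FP and $v^{n+1}=0$, then $G$ is abelian.
\end{lem}

\begin{proof}
We may assume that $n\ge1$. Let $D=H^n(G;\Z G)$. This is a non-zero finitely presented right $G$-module, and there is a natural isomorphism $H^n(G;M)\cong D\otimes_GM$ for all $G$-modules $M$ \cite[VIII.6]{Brown}.

Up to sign, $v^{n+1}$ is the image of $v^n$ under the connecting homomorphism of
\[
0\to I\otimes I^{\otimes n}\to\Z G\otimes I^{\otimes n}\to I^{\otimes n}\to0.
\]
So $v^n$ lifts to $H^n(\Pi;\Z G\otimes I^{\otimes n})$. Restricting a lift to $G\times1$ gives an element
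\[
\xi\in D\otimes_G(\Z G\otimes I^{\otimes n})\cong D\otimes I^{\otimes n}
\]
which is invariant under $1\times G$ and maps to $\beta^n\in D\otimes_GI^{\otimes n}$. Under the displayed isomorphism, $(1,g)$ acts by $d\otimes y\mapsto dg^{-1}\otimes gyg^{-1}$. The elements
\[
y_x=(x_1-1)\otimes\cdots\otimes(x_n-1),\qquad x\in(G\setminus\{1\})^n,
\]
form a $\Z$-basis of $I^{\otimes n}$ which is permuted by conjugation. Write $\xi=\sum_xd_x\otimes y_x$. Invariance means that $d_{gxg^{-1}}=d_xg^{-1}$ for all $g$ and $x$. Thus the finite set of tuples $x$ with $d_x\ne0$ is closed under conjugation.

Let $A$ be the subgroup generated by the entries of these tuples. It is normal and finitely generated, and its centre has finite index in it. By Schur's theorem $[A,A]$ is finite. Since $G$ is torsion-free, $A$ is free abelian. We will show that $A=G$.

First, $\beta^n=\sum_xd_x\otimes y_x$ is universal. Applying this to the module $\Z G$ shows that the $d_x$ generate $D$ as a $G$-module. They form a finite $G$-invariant set, so every element of $D$ has a finite orbit.

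Next, the projection $I\to I_{G/A}$ kills $a-1$ for all $a\in A$. Applying it to the first tensor factor of $\beta^n$ gives $v_{G/A}\cup\beta^{n-1}=0$. By universality of $\beta^{n-1}$, the connecting homomorphism $H^{n-1}(G;M)\to H^n(G;I_{G/A}\otimes M)$ vanishes for every $M$. Therefore the exact sequence of right $G$-modules
\[
0\to D\otimes I_{G/A}\to D\otimes\Z[G/A]\to D\to0
\]
stays exact after applying $-\otimes_GM$, for every $M$. Since $D$ is finitely presented, this pure exact sequence splits \cite[Theorem 4.89]{Lam}.

A splitting sends a non-zero element of $D$ to a non-zero element of $D\otimes\Z[G/A]$ with finite orbit. This forces $G/A$ to be finite. Hence $A\cong\Z^n$, and $D\cong H^n(A;\Z A)$ is infinite cyclic. The splitting now corresponds to a $G$-invariant element of $\Z[G/A]$ of augmentation $1$. The augmentation of an invariant element is divisible by $[G:A]$, so $A=G$.
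\end{proof}

\begin{cor}\label{cor:families}
Let $G$ be of type FP, let $p\colon K\to\Pi$ be an acyclic extension, and let $\FL$ be a family of subgroups of $K$ whose images lie in $\FD$. Then $\TC(G)\le\FL\cld(K)$.
\end{cor}

\begin{proof}
We may assume that $n\ge1$ and that $k=\FL\cld(K)$ is finite. By Lemma~\ref{lem:primary}, $v^{k+1}=0$ and $k\ge n$. If $k>n$, apply Theorem~\ref{thm:upper}. If $k=n$, then $G\cong\Z^n$ by Lemma~\ref{lem:abelian}, and $\TC(\Z^n)=n$ \cite{Far03}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:families} and \eqref{eq:lower}, $\TC(G)\le\mu_A(G)\le\mu_B(G)$. If $G$ is not abelian, then $\TC(G)\ge n+1$ by Lemmas~\ref{lem:primary} and \ref{lem:abelian}. Theorem~\ref{thm:general} then gives $\mu_B(G)\le\TC(G)$. If $G\cong\Z^n$, then $\Pi/\Delta\cong\Z^n$ and $\mathbb{R}^n$ is a model for $E_\FD\Pi$. So $\mu_B(G)\le n=\TC(G)$.
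\end{proof}

We complete the comparison with the third relative dimension.

\begin{prop}\label{prop:Takasu}
If $G$ is non-trivial, then the least Takasu dimension of an acyclic extension of $(\Pi,\Delta)$ is $\cld(\Pi)$.
\end{prop}

\begin{proof}
The pair $(\Pi,1)$ attains this value. Conversely, put $N=\cld(\Pi)$. Since $\Pi$ contains $G\times\Z$, we have $N>n$. Choose a non-zero class $u\in H^N(\Pi;M)$, and let $(K,L)$ be an acyclic extension. By \eqref{eq:acyclic}, $p^*u\ne0$. Its restriction to $L$ factors through $H^N(\Delta;M)=0$. By the long exact sequence of the pair, $H^N(K,L;M)\ne0$.
\end{proof}

\begin{rem}
The sequential topological complexity $\TC_r(G)$ is the sectional category of the diagonal subgroup of $G^r$ \cite{FO,JK}. For $r\ge3$ the borderline case does not occur. Indeed, by Lemma~\ref{lem:primary} all the numbers involved are at least $\cld(G^{r-1})$. For non-trivial $G$ this exceeds $n$, so $\cld(G^r)\le2\,\cld(G^{r-1})-1$. Theorem~\ref{thm:secat} therefore computes $\max\{3,\TC_r(G)\}$ without any finiteness assumption beyond $n<\infty$.
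\end{rem}

\section{Applications and examples}\label{sec:ex}

\subsection{Roots of central elements}

Grant \cite{Grant} bounds $\TC(G)$ by the cohomological dimension of the quotient of $\Pi$ by a diagonal central subgroup. This gives nothing when the quotient has torsion, as happens for the Klein bottle group. The Adamson bound allows torsion, under a condition involving only one prime at a time.

\begin{cor}\label{cor:roots}
Let $G$ be of type FP, and let $z\in G$ be a non-trivial central element such that $G/\la z\ra$ has finite virtual cohomological dimension. Suppose that, for every prime power $q$, any two $q$-th roots of $z$ are conjugate in $G$. Then
\[
\TC(G)\le\cld(G)+\vcd(G/\la z\ra).
\]
\end{cor}

\begin{proof}
Let $k$ denote the right-hand side, and put $N=\la(z,z)\ra$ and $W=\Pi/N$. Projection to the second factor exhibits $W$ as an extension of $G/\la z\ra$ with kernel $G$. If $G_0/\la z\ra$ is torsion-free of finite index in $G/\la z\ra$, its preimage in $W$ has cohomological dimension at most $k$. So $\vcd(W)\le k$.

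By Mart\'inez-P\'erez and Nucinkis \cite{MPN}, the Adamson dimension of $W$ relative to the family $\FIN$ of finite subgroups equals $\vcd(W)$. Let $\FP$ be the family of subgroups of $W$ of prime power order. By \cite[Lemma 4.1]{GLMP}, a sequence is $\FP$-split if and only if it is $\FIN$-split. Hence $\F\cld(W)\le k$ whenever $\FP\subseteq\F\subseteq\FIN$. Let $\widetilde\F$ be the family of subgroups of $\Pi$ with image in $\F$. Inflating a relative projective resolution shows that
\begin{equation}\label{eq:inflate}
\widetilde\F\cld(\Pi)\le k\qquad\text{whenever }\FP\subseteq\F\subseteq\FIN.
\end{equation}

The preimage in $\Pi$ of a subgroup of $W$ of prime power order $q$ is torsion-free and virtually cyclic, hence cyclic. It is generated by a pair $(g,h)$ with $g^q=h^q=z$. By hypothesis $g$ and $h$ are conjugate, so this preimage lies in $\FD$. Thus $\widetilde\FP\subseteq\FD$, and Corollary~\ref{cor:families} applies.
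\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The group $G$ is the fundamental group of a finite graph of infinite cyclic groups. It is of type FP, and $\cld(G)=2$. The element $z=a^6=b^6$ is central. The quotient $Q=G/\la z\ra$ is the fundamental group of a graph of groups with two vertex groups of order $6$ and two edge groups, of orders $3$ and $2$. So $Q$ is virtually free, and every root of $z$ is conjugate to a power of $a$ or of $b$.

It follows that the square roots of $z$ are conjugate to $a^3$ and its cube roots to $a^2$, and that $z$ has no $q$-th root for any other prime power $q>1$. Therefore the family generated by the image of $\la(a,a)\ra$ in $W$ lies between $\FP$ and $\FIN$. By Corollary~\ref{cor:families} and \eqref{eq:inflate},
\[
\TC(G)\le\cld([\Pi:\la(a,a)\ra])\le3.
\]
As $G$ is not abelian, Lemmas~\ref{lem:primary} and \ref{lem:abelian} give $\TC(G)\ge3$.

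Now let $\F\subseteq\FD$ be a family with $\cld_\F(\Pi)<\infty$, and let $E$ be a finite-dimensional model for $E_\F\Pi$. In the Bass--Serre tree of $Q$, each of $a$ and $b$ fixes exactly one vertex, and these two vertices lie in different orbits. So $a$ and $b$ are not conjugate, and $ab$ has infinite order in $Q$. In particular, $\delta=\la(a,b)\ra$ is not in $\FD$.

We claim that no non-trivial subgroup of $\delta$ lies in $\F$. Otherwise choose one, $\delta'$, of least index, and a subgroup $\delta''\le\delta$ containing $\delta'$ with prime index. Then $\delta''\notin\F$, so the finite group $\delta''/\delta'$ acts freely on the finite-dimensional contractible complex $E^{\delta'}$. This is impossible. Since $(z,z)\in\delta$, no non-trivial subgroup of $\la(z,z)\ra$ lies in $\F$.

Finally, consider $P=\la s,z\ra\times\la ab,z\ra\cong\Z^4$. Suppose that $s^iz^j$ is conjugate to $(ab)^lz^m$. The exponent sum of $s$ shows that $i=0$. Since $z$ is central, it follows that $l=0$ and $j=m$. So every subgroup of $P$ in $\FD$ lies in $\la(z,z)\ra$, and $\F$ restricts to the trivial family of $P$. By Shapiro's Lemma \cite[Lemma 2.13]{GLMP}, $\cld_\F(\Pi)\ge\cld(P)=4$.
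\end{proof}

\subsection{Subgroups of coprime indices}

The next proof applies the classical transfer argument to the stable Euler class. \"Ozaydin \cite{Oz} used the same argument for a primary obstruction.

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
We may assume that $n=\cld(G)\ge1$. Put $k=\max_i\TC(G_i)$. Each $G_i$ has cohomological dimension $n$, so $k\ge n$. The indices $d_i$ of the subgroups $\Pi_i=G_i\times G_i$ in $\Pi$ have greatest common divisor $1$. The inclusion $G_i\to G$ is $\Pi_i$-equivariant, so $\secat(\Pi_i;G)\le k$. By Lemmas~\ref{lem:primary} and \ref{lem:Freudenthal}, both $v^{k+1}$ and $e=e_k(G)$ restrict to zero on every $\Pi_i$.

If $k=n$, the cohomology transfer gives $v^{n+1}=0$. Then $G$ is abelian by Lemma~\ref{lem:abelian}, and $\TC(G)=n$.

Suppose that $k>n$. Let $\chi_i\in[\Sph,\Sph]^\Pi$ be the composite of the transfer $\Sph\to\Sph[\Pi/\Pi_i]$ and the collapse map $\Sph[\Pi/\Pi_i]\to\Sph$. It has degree $d_i$, and $e\circ\chi_i=0$ by (S1). Choose integers $c_i$ with $\sum_ic_id_i=1$, and put $\nu=1-\sum_ic_i\chi_i$. Then $e\circ\nu=e$. The ring $[\Sph,\Sph]^\Pi$ is the zeroth stable cohomotopy ring of $B\Pi$, which we may take to be finite-dimensional. Its elements of degree zero, such as $\nu$, are therefore nilpotent. Hence $e=0$, and Lemma~\ref{lem:Freudenthal} gives $\TC(G)\le k$.
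\end{proof}

\begin{ex}
For a prime $p$, let $B_p=\Z[\zeta_p]\rtimes\Z$, where the generator of $\Z$ acts by multiplication by a primitive $p$-th root of unity $\zeta_p$. This is the fundamental group of a closed flat $p$-manifold, and it contains $\Z^p$ with index $p$. The group $B_2$ is the Klein bottle group.

Let $p_1,\dots,p_m$ be distinct primes, and put $G=B_{p_1}\times\cdots\times B_{p_m}$ and $n=\sum_ip_i$. The subgroups $B_{p_i}\times\Z^{n-p_i}$ have coprime indices in $G$. Theorem~\ref{thm:coprime} and the product inequality of \cite{Far03} give
\[
\TC(G)-n\le\max_i\big(\TC(B_{p_i})-p_i\big)\le\max_ip_i.
\]
Each difference $\TC(B_{p_i})-p_i$ is positive, by Lemmas~\ref{lem:primary} and \ref{lem:abelian}. So $\TC(G)<\sum_i\TC(B_{p_i})$ whenever $m\ge2$. Taking the first $m$ primes and letting $m\to\infty$, we obtain closed flat $n$-manifolds whose topological complexity is $n+o(n)$, although the centres of their fundamental groups have rank $o(n)$.
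\end{ex}

\end{document}
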